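\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand\A{\mathcal A}
\newcommand\rev{\mathrm r}
\newcommand\com{\mathrm c}
\newcommand\e{\varepsilon}
\newcommand\port[1]{\;\boxed{\scriptstyle #1}\;}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Permutations generated by three stacks in series]{Permutations generated by three stacks in series are NP-complete to recognise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every fixed $k\geq 3$ it is NP-complete to decide whether a permutation can be generated, or sorted, by $k$ stacks in series. Polynomial time algorithms are known for one stack (Knuth) and for two (Pierrot and Rossin), so this settles the complexity of the problem for every number of stacks. If finite stacks are also allowed then two infinite stacks are enough: for a suitable constant $d$, the problem is NP-complete for five stacks in series of depths $d,\infty,d,\infty,d$. Consequently, unless $\mathrm{NP}=\mathrm{UP}$, none of these machines has a context-free language of move sequences containing exactly one word for each permutation it generates.
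\end{abstract}
\maketitle

\section{Introduction}

A \emph{copy} of a permutation $\sigma$ in a permutation $\pi$ is a subsequence of $\pi$ whose entries are in the same relative order as those of $\sigma$. If there is no such copy then $\pi$ \emph{avoids} $\sigma$, and we write $\pi\in Av(\sigma)$. For instance, $3241$ avoids $132$, while its subsequence $241$ is a copy of $231$.

A machine \emph{sorts} $\pi$ if it can turn $\pi$ into $12\dots n$, and \emph{generates} $\pi$ if it can turn $12\dots n$ into $\pi$. Renaming the tokens shows that a network of stacks sorts $\pi$ exactly when it generates $\pi^{-1}$. Knuth \cite[Section 2.2.1]{Knuth1} proved that one stack sorts precisely the permutations in $Av(231)$, and a greedy algorithm recognises these in linear time. Knuth \cite[Section 5.2.4]{Knuth3} and Tarjan \cite{Tarjan} went on to place several stacks in series. Two questions about this machine have been pursued ever since: how many permutations does it generate, and how hard is it to recognise them?

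For a stack of depth 2 followed by an infinite stack, both questions have been answered. Elder \cite{Elder} described the class by 20 forbidden patterns. Elder, Lee and Rechnitzer \cite{ELR} found an unambiguous context-free language containing one move sequence for each permutation, and used it to compute an algebraic generating function. Elder and Goh \cite{EG} showed that at depth 3 no finite list of patterns suffices. For two infinite stacks, the recognition problem was conjectured by some authors to be polynomial and by others to be NP-complete (see \cite{Bona,PRpush}), until Pierrot and Rossin \cite{PR} found a polynomial time algorithm. Much less is known about three stacks. According to Vatter's recent survey \cite{Vatter}, even the length of the shortest permutation they fail to sort is undetermined; it is at least 14.

There are hardness results for other arrangements of stacks. Even and Itai \cite{EI} related stacks in \emph{parallel} to colourings of circle graphs, and by work of Unger \cite{Unger} recognition is NP-complete for four or more parallel stacks. K\"onig and L\"ubbecke \cite{KL} proved that it is hard to minimise the number of moves in a complete network of stacks, and Treleaven \cite{Treleaven} proved a hardness result for pile shuffles. To the best of our knowledge, the complexity for $k$ stacks in series was not known for any $k\geq 3$.

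In this article we prove that the problem is NP-complete for every fixed $k\geq 3$ (Theorem~\ref{thm:main}). We then show that it is NP-complete for a fixed series of five stacks of which only two are infinite (Theorem~\ref{thm:two}), whereas it is polynomial if only one stack is infinite. These results also limit how far the counting method of \cite{ELR} can be extended (Corollary~\ref{cor:UP}). They do not settle the enumeration problem for two infinite stacks.

The reason that a third stack matters is as follows. In a sorting run, the order of the tokens inside the first stack is dictated by the input, and the order inside the last stack by the output. The order inside a middle stack is a choice. So three stacks can store a bit in two ways: by the order of two tokens in the middle stack, or by whether a token is waiting in the first stack or the last. These two memories can be used independently, and together they can sweep across a planar Boolean formula.

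The main obstacle is that stacks in series are very flexible, so it is hard to force a token to do anything. We overcome this in Section~\ref{sec:forcing} by a Ramsey argument. It uses a theorem of Jel\'inek and Valtr \cite{JV} on colourings of $Av(132)$, together with the idea, found in Murphy's thesis \cite{Murphy}, of building a permutation in stages that each defeat one more stack. In Section~\ref{sec:timetable} we deduce that a permutation can prescribe when each token arrives and departs, and which stacks it may use. Sections~\ref{sec:gadgets} and~\ref{sec:reduction} give the reduction, from the planar monotone satisfiability problem of de Berg and Khosravi \cite{dBK}.

\section{Forcing a token into the first stack}\label{sec:forcing}

Stacks are infinite unless we say otherwise, and are numbered $1,\dots,k$ starting from the input. Adapting the notation of \cite{ELR,PR}, we write $\rho_x$ for the \emph{arrival} of a token $x$, $\lambda_x$ for a move of $x$ from the top of one stack to the next stack, and $\mu_x$ for its \emph{departure}. See Figure~\ref{fig:moves}. A \emph{run} is a sequence of moves taking every token from the input to the output.

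\begin{figure}[ht]
\begin{tikzpicture}[scale=.85]
\foreach \p/\n in {0/3,2/2,4/1}{
\draw[very thick] (\p,1.6) -- (\p,0) -- (\p+1,0) -- (\p+1,1.6);
\node at (\p+.5,-.4) {$\n$};}
\draw[dashed,->] (6.3,2) -- node[above] {$\rho$} (4.7,2) -- (4.7,1.3);
\draw[dashed,->] (4.3,1.3) -- (4.3,2) -- node[above] {$\lambda$} (2.7,2) -- (2.7,1.3);
\draw[dashed,->] (2.3,1.3) -- (2.3,2) -- node[above] {$\lambda$} (.7,2) -- (.7,1.3);
\draw[dashed,->] (.3,1.3) -- (.3,2) -- node[above] {$\mu$} (-1.3,2);
\node at (7.1,2) {input};
\node at (-2.2,2) {output};
\end{tikzpicture}
\caption{The machine with $k=3$.}\label{fig:moves}
\end{figure}

The requirement that only the top token of a stack may move is equivalent to the following rule.
\begin{equation}\label{lifo}\tag{$*$}
\text{If $x$ is in a stack when $y$ enters it, then $x$ cannot leave it before $y$ does.}
\end{equation}
We use two consequences without further comment. Erasing some tokens from a legal sequence of moves leaves a legal sequence. Also, a sequence of moves that is legal from empty stacks can be performed on top of any other tokens.

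We say that a stack \emph{reverses} a set of tokens if they leave it in the opposite order to that in which they entered. This happens whenever they are all in that stack at the same time.

Write $\sigma^\rev$ and $\sigma^\com$ for the reverse and the complement of $\sigma$. Write $\sigma\oplus\tau$ (respectively $\sigma\ominus\tau$) for a copy of $\sigma$ followed by a copy of $\tau$ with larger (respectively smaller) entries. The \emph{inflation} $\sigma[\tau]$ is obtained by replacing each entry of $\sigma$ by a \emph{block}, which is a copy of $\tau$ on consecutive positions and consecutive values.

\begin{defn}[$\A_m$]
Let $\A_0$ consist of the permutation of length one, and let
\[\A_{m+1}=\{\sigma[\tau^\com] \mid \sigma\in Av(132)\text{ is nonempty},\ \tau\in\A_m\}.\]
\end{defn}

\begin{lem}\label{lem:sortable}
If $\alpha\in\A_m$ then $\alpha^\rev$ can be sorted by $m$ stacks in series.
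\end{lem}
\begin{proof}
This is trivial for $m=0$. Let $\alpha=\sigma[\tau^\com]$ with $\tau\in\A_m$, so that $\alpha^\rev=\sigma^\rev[(\tau^\rev)^\com]$. By induction $m$ stacks can sort $\tau^\rev$, and the same moves make $(\tau^\rev)^\com$ decreasing. Apply these moves to the blocks one after another. The result is an inflation of $\sigma^\rev\in Av(231)$ by decreasing blocks. This avoids $231$, so one more stack sorts it.
\end{proof}

We write $\alpha'\to(\alpha)_q$ if every colouring of the entries of $\alpha'$ with $q$ colours has a monochromatic copy of $\alpha$. The case $m=1$ of the next lemma is due to Jel\'inek and Valtr \cite{JV}; we include a short proof.

\begin{lem}\label{lem:ramsey}
For each $\alpha\in\A_m$ and $q\geq 1$ there is $\alpha'\in\A_m$ with $\alpha'\to(\alpha)_q$.
\end{lem}
\begin{proof}
The class $Av(132)$ is closed under $\ominus$ and under $\sigma\mapsto\sigma\oplus 1$. By considering the largest entry, we see that each nonempty member arises from shorter ones by one of these operations. For $\sigma,\tau\in Av(132)$ we construct, by induction on $|\sigma|+|\tau|$, a permutation $R(\sigma,\tau)\in Av(132)$ in which every red--blue colouring has a red $\sigma$ or a blue $\tau$.

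If $\sigma$ or $\tau$ is empty, take the empty permutation. If $\sigma=\sigma_1\ominus\sigma_2$ with both parts nonempty, take $R(\sigma_1,\tau)\ominus R(\sigma_2,\tau)$, and proceed similarly if $\tau$ has this form. Otherwise $\sigma=\sigma_1\oplus 1$ and $\tau=\tau_1\oplus 1$, and we take
\[\bigl(R(\sigma_1,\tau)\ominus R(\sigma,\tau_1)\bigr)\oplus 1.\]
Here we use $R(\sigma_1,\tau)$ if the last entry is red, and $R(\sigma,\tau_1)$ if it is blue.

Iterating gives, for each $\sigma\in Av(132)$ and each $q$, some $\sigma'\in Av(132)$ with $\sigma'\to(\sigma)_q$. If also $\tau'\to(\tau)_q$, then $\sigma'[(\tau')^\com]\to(\sigma[\tau^\com])_q$: find a monochromatic $\tau^\com$ in each block, and give its colour to the corresponding entry of $\sigma'$. The lemma follows by induction on $m$.
\end{proof}

Disjoint subsets of a linearly ordered set are \emph{separated} if, of any two of them, one lies entirely before the other.

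\begin{lem}\label{lem:separate}
Suppose $\tau'\to(\tau)_4$, and let $D_1,\dots,D_4$ be disjoint copies of $\tau'$. Given any linear order on their union, there are copies $C_i\subseteq D_i$ of $\tau$ which are separated in that order.
\end{lem}
\begin{proof}
Read the elements in the given order, cutting them into consecutive pieces. End the current piece as soon as it contains a copy of $\tau$ lying in some $D_i$ for which $C_i$ has not been chosen, and let $C_i$ be this copy.

Suppose some $C_j$ is never chosen. Then we have at most three completed pieces and a remainder. The remainder contains no copy of $\tau$ in $D_j$. Neither does a completed piece, since it had none before its last element was read, and that element is not in $D_j$. So the pieces and the remainder colour $D_j$ with four colours and no monochromatic $\tau$, a contradiction.
\end{proof}

\begin{lem}\label{lem:reverse}
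Fix $k\geq 2$. For each $m\geq 0$ there is $\beta_m\in\A_m$ with the following property. In every run on $k$ stacks with input $\beta_m$ and monotone output, at least $m$ of the stacks $2,\dots,k$ do not reverse the set of all tokens.
\end{lem}
\begin{proof}
There is nothing to prove for $m=0$. Suppose we have $\beta_m$, and note that $\beta_m^\com$ has the same property. By Lemma~\ref{lem:ramsey} there are $\tau_0,\dots,\tau_k\in\A_m$ with $\tau_0=\beta_m$ and $\tau_{j+1}\to(\tau_j)_4$. Put
\[\beta_{m+1}=3241[\tau_k^\com]\in\A_{m+1}.\]
Consider a run with this input and monotone output, and let $Z$ be the set of stacks among $2,\dots,k$ that do not reverse the set of all tokens. Apply Lemma~\ref{lem:separate} $k$ times, once for the order in which tokens leave each stack. We obtain copies $C_1,\dots,C_4$ of $\beta_m^\com$, one in each block, which are separated when they enter and when they leave every stack.

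Suppose every stack in $Z$ preserves the order of these four sets. Then each of the stacks $2,\dots,k$ preserves or reverses their order, so they already leave stack 1 in monotone order. Choosing a token from each set, we find that a single stack can make $3241$ monotone. This is impossible, since both $3241$ and its complement $2314$ contain $231$.

Hence for some $s\in Z$ and some $i,j$, the set $C_i$ enters stack $s$ before $C_j$ and leaves after it. All of $C_i$ is then in stack $s$ at once, so stack $s$ reverses $C_i$. By induction at least $m$ of the stacks $2,\dots,k$ do not reverse $C_i$. These stacks belong to $Z$ and differ from $s$, so $|Z|\geq m+1$.
\end{proof}

\begin{prop}\label{prop:forcing}
For each $k\geq 2$ there are permutations $\alpha_k$ and $\gamma_k$ such that
\begin{enumerate}
\item $\alpha_k^\rev$ can be sorted by $k-1$ stacks;
\item if $k$ stacks sort $\alpha_k$, then at any moment when all of its tokens are in the stacks, stack $1$ is nonempty;
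\item $\gamma_k$ can be sorted by $k$ stacks, and in every such run some token departs before the last token arrives.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $\alpha_k\in\A_{k-1}$ with $\alpha_k\to(\beta_{k-1})_{k-1}$. Then (1) is Lemma~\ref{lem:sortable}. If all tokens were in stacks $2,\dots,k$ at once, then one of these stacks would hold a copy of $\beta_{k-1}$ and so would reverse it. By Lemma~\ref{lem:reverse} none of them does, which proves (2).

Put $\gamma_k=\alpha_{k+1}^\rev$, which $k$ stacks can sort by (1). Given such a run, we can sort $\alpha_{k+1}$ with $k+1$ stacks by pushing it all onto the first stack and then performing the given run on the others. If every arrival in the given run preceded every departure, this would contradict (2) for $\alpha_{k+1}$.
\end{proof}

These permutations may be very long, but they depend only on $k$.

\section{Imposing a timetable}\label{sec:timetable}

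We now introduce a problem in which we have much more control over the tokens, and reduce it to sorting.

\begin{defn}[Timetable]
A \emph{timetable} for $k$ stacks consists of a finite set of tokens, each with a \emph{range} $[i,j]$ where $1\leq i\leq j\leq k$, and a word in the letters $\rho_x,\mu_x$. For each token $x$, the word contains $\rho_x$ exactly once, and contains $\mu_x$ at most once and only after $\rho_x$. The timetable is \emph{complete} if every token departs, and \emph{plain} if every range is $[1,k]$.

A \emph{schedule} is a legal sequence of moves, starting from empty stacks, obtained by inserting letters $\lambda_x$ into the word. Here a token $x$ of range $[i,j]$ may use only the stacks $i,\dots,j$: the move $\rho_x$ places it directly on stack $i$, and $\mu_x$ removes it from the top of stack $j$. A timetable is \emph{feasible} if it has a schedule.
\end{defn}

The \emph{mirror} of a complete timetable is obtained by reading it backwards, exchanging $\rho$ with $\mu$, and renaming stack $s$ as $k+1-s$. Running a schedule backwards gives a schedule of the mirror.

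\begin{defn}[Entry word]
An \emph{entry word for $(k,i)$} is a plain timetable $E(x)$ for $k$ stacks, in which $x$ is the only token that does not depart, such that
\begin{enumerate}
\item every schedule ends with $x$ in one of the stacks $i,\dots,k$, and
\item some schedule ends with $x$ in stack $i$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:substitute}
Let $x$ have range $[i,j]$ in a timetable $T$, and let $E(x)$ be an entry word for $(k,i)$ whose other tokens are new. Form $T'$ by replacing $\rho_x$ with $E(x)$ and changing the range of $x$ to $[1,j]$. Then each schedule of either timetable gives a schedule of the other with the same final stack contents.
\end{lem}
\begin{proof}
Given a schedule of $T$, replace the move $\rho_x$ by a schedule of $E(x)$ that ends with $x$ in stack $i$, performed on top of the tokens already present.

Given a schedule of $T'$, consider the period from the first letter of $E(x)$ to its last. The moves made by the tokens of $E(x)$ in this period form a schedule of $E(x)$, so $x$ enters stack $i$ during the period. Call that move the arrival of $x$, and erase the earlier moves of $x$ together with all the new tokens. Rule \eqref{lifo} still holds. No other token of $T$ arrives or departs during the period, so we have a schedule of $T$.
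\end{proof}

\begin{lem}\label{lem:entry}
There is an entry word for $(k,i)$ whenever $1\leq i\leq k$.
\end{lem}
\begin{proof}
For $i=1$ take $\rho_x$. For $i=2$, write $\alpha_k=a_1\dots a_n$ and take
\[E(x)=\rho_{a_1}\dots\rho_{a_n}\,\rho_x\,\mu_1\dots\mu_n.\]
Any schedule sorts $\alpha_k$, so by Proposition~\ref{prop:forcing}(2) the token $x$ arrives on top of some token in stack 1. That token departs, so $x$ must leave stack 1. On the other hand, we may push all of $\alpha_k$ onto stack 1, move $x$ to stack 2 as soon as it arrives, and then sort $\alpha_k^\rev$ through stacks $2,\dots,k$ on top of $x$.

For $i\geq 3$, take an entry word for $(k-1,i-1)$ by induction, and regard it as a timetable for $k$ stacks in which every range is $[2,k]$. Apply Lemma~\ref{lem:substitute} to each of its tokens, using the entry word for $(k,2)$. The result is plain, and is an entry word for $(k,i)$.
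\end{proof}

Entry words let us dispense with ranges. A permutation specifies the order of arrivals and the order of departures, but not how the two are interleaved. To fix the interleaving we use $\gamma_k$ as the tick of a clock.

\begin{prop}\label{prop:timetable}
Fix $k\geq 2$. There is a constant $c$, and a polynomial time algorithm converting each complete timetable $T$ for $k$ stacks into a permutation $\pi(T)$, such that
\begin{enumerate}
\item if $k$ stacks can sort $\pi(T)$, then $T$ is feasible;
\item if $T$ has a schedule in which each stack $s$ never holds more than $h_s$ tokens, then $k$ stacks can sort $\pi(T)$ with stack $s$ never holding more than $h_s+c$ tokens.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:substitute} to each token of $T$, so that every range begins at 1. Take the mirror, do the same again, and take the mirror once more. The result is a plain complete timetable which is feasible if and only if $T$ is. In each of the two rounds the entry words are disjoint factors of bounded length. So the length grows by at most a constant factor, and converting a schedule of $T$ raises the stack heights by at most a constant. We may therefore assume that $T=e_1\dots e_N$ is plain.

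Write $\gamma_k=g_1\dots g_n$, and let $G_1,\dots,G_N$ be copies of the word $\rho_{g_1}\dots\rho_{g_n}\mu_1\dots\mu_n$ on disjoint sets of new tokens. Number the tokens of
\[e_1G_1e_2G_2\dots e_NG_N\]
in order of departure, and let $\pi(T)$ list these numbers in order of arrival.

Given a schedule of $T$, pause after each $e_t$ and sort the tokens of $G_t$ on top of the others. This sorts $\pi(T)$ and proves (2).

Now take any run that sorts $\pi(T)$. We claim that it performs $e_t$ before $e_{t+1}$ for each $t<N$. If both are arrivals or both are departures, this holds by the definition of $\pi(T)$. If $e_t$ is an arrival and $e_{t+1}$ a departure, then for any token $z$ of $G_t$ the moves $e_t,\rho_z,\mu_z,e_{t+1}$ occur in this order. If $e_t$ is a departure and $e_{t+1}$ an arrival, then Proposition~\ref{prop:forcing}(3) gives tokens $y,z$ of $G_t$ with $\mu_y$ before $\rho_z$, and the moves $e_t,\mu_y,\rho_z,e_{t+1}$ occur in this order. So erasing the new tokens leaves a schedule of $T$, which proves (1).
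\end{proof}

\section{Constructing the gadgets}\label{sec:gadgets}

In this section there are three stacks. A \emph{gadget} is a small complete timetable, written as one or two \emph{segments}, with marked positions called \emph{ports}. Gadgets communicate through further tokens of range $[1,3]$, called \emph{links}. The arrival of a link is written at an \emph{opening} port, and its departure at a \emph{closing} port of a later segment. Whenever a gadget is used in a larger timetable, each of its segments, with the ports filled in, occurs as a factor.

\begin{defn}[Active port]
In a given schedule, an opening port is \emph{active} if every link arriving there is in stack 3 at the end of the segment. A closing port is \emph{active} if every link departing there is in stack 1 at the start of the segment.
\end{defn}

Since tokens never move backwards, a link cannot join two active ports. We design gadgets in which at least one port must be active, and in which we may choose that port in the following sense.

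\begin{defn}[Favoured port]
A schedule of a gadget on its own, without links, \emph{favours} a port $P$ if
\begin{enumerate}
\item at $P$, stack 3 is empty if $P$ is opening, and stack 1 is empty if $P$ is closing;
\item at every other port, stack 1 is empty if that port is opening, and stack 3 is empty if it is closing.
\end{enumerate}
\end{defn}

\begin{defn}[Clause gadgets]
The gadget $K$ is the single segment
\[\rho_o\rho_v\port1\rho_u\port2\rho_w\rho_x\rho_g\mu_v\port3\mu_g\mu_w\mu_x\mu_u\mu_o.\]
Here $o,g$ have range $[2,2]$, $u,x$ have range $[1,2]$, $w$ has range $[2,3]$, and $v$ has range $[1,3]$. The boxes are opening ports, each carrying one link. The gadget $K^*$ is the mirror of $K$, and has three closing ports.
\end{defn}

\begin{lem}\label{lem:clause}
In any schedule of a timetable containing $K$ or $K^*$, that gadget has an active port. Each port is favoured by some schedule of the gadget.
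\end{lem}
\begin{proof}
By taking mirrors, it suffices to treat $K$. Suppose a token of $K$ is in stack 1 when a link arrives. The link leaves stack 1 before that token does, so it enters stack 2 above $o$, and must reach stack 3 before $\mu_o$. Its port is therefore active. So we may assume that $v$ is not in stack 1 at port 1 and that $u$ is not in stack 1 at port 2. We will show that $x$ is in stack 1 at port 3.

The token $u$ enters stack 2 between ports 1 and 2, and stays there until after $\mu_v$. By \eqref{lifo}, $v$ is not in stack 2 when $u$ enters it. Hence $v$ is in stack 3 from port 2 until $\mu_v$. Since $w$ departs after $v$, it cannot enter stack 3 during this time, so $w$ is in stack 2 from $\rho_w$ until $\mu_v$. The token $g$ is in stack 2 from before $\mu_v$ until after port 3. Once $x$ enters stack 2 it stays there until after $w$ and $g$ have departed, so it cannot enter while either of them is there. Thus $x$ is still in stack 1 at port 3.

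The following schedules favour ports 1, 2 and 3 respectively:
\begin{align*}
&\rho_o\rho_v\port1\rho_u\lambda_u\lambda_v\port2\rho_w\lambda_w\lambda_v\rho_x\lambda_x\rho_g\mu_v\port3\mu_g\mu_w\mu_x\mu_u\mu_o,\\
&\rho_o\rho_v\lambda_v\port1\rho_u\port2\rho_w\lambda_w\lambda_v\lambda_u\rho_x\lambda_x\rho_g\mu_v\port3\mu_g\mu_w\mu_x\mu_u\mu_o,\\
&\rho_o\rho_v\lambda_v\lambda_v\port1\rho_u\lambda_u\port2\rho_w\rho_x\rho_g\mu_v\port3\mu_g\lambda_w\mu_w\lambda_x\mu_x\mu_u\mu_o.
\end{align*}
Table~\ref{table:clause} lists the stack contents at each port.
\end{proof}

\begin{table}[ht]
\[\begin{array}{|c|c|c|c|}
\hline
\text{favoured port}&\text{at port 1}&\text{at port 2}&\text{at port 3}\\
\hline
1&(v,\ o,\ \e)&(\e,\ ouv,\ \e)&(\e,\ ouxg,\ w)\\
2&(\e,\ ov,\ \e)&(u,\ ov,\ \e)&(\e,\ ouxg,\ w)\\
3&(\e,\ o,\ v)&(\e,\ ou,\ v)&(x,\ ouwg,\ \e)\\
\hline
\end{array}\]
\caption{Contents of stacks $1,2,3$ in Lemma~\ref{lem:clause}, each read from bottom to top. An empty stack is written $\e$.}\label{table:clause}
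\end{table}

The next gadget stores a bit in the order of two tokens $a,b$ in stack 2. It leaves stacks 1 and 3 free between its segments, which allows links to cross it.

\begin{defn}[Bridge]
A \emph{bridge} consists of two segments, its \emph{first half} and \emph{second half}:
\[\rho_o\rho_y\rho_a\rho_e\rho_b\rho_p\mu_y\port{\mathrm C}\mu_e
\qquad\text{and}\qquad
\rho_f\port{\mathrm O}\rho_z\mu_p\mu_a\mu_f\mu_b\mu_z\mu_o.\]
Here $o,p$ have range $[2,2]$, $y$ has range $[1,1]$, $z$ has range $[3,3]$, $a$ has range $[1,2]$, $b$ has range $[2,3]$, and $e,f$ have range $[1,3]$. The port $\mathrm C$ is closing and the port $\mathrm O$ is opening, and each carries one or two links. Between its two halves the bridge is \emph{pending}.
\end{defn}

The mirror of a bridge is again a bridge, after exchanging the names $a$ and $b$, $e$ and $f$, and $y$ and $z$.

\begin{lem}\label{lem:bridge}
In any schedule of a timetable containing a bridge, the bridge has an active port. Each port is favoured by a schedule of the bridge in which stacks $1$ and $3$ are both empty at the other port, and both empty between the two halves.
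\end{lem}
\begin{proof}
Suppose first that $b$ enters stack 2 before $a$ does. Then $e$ arrives on top of $a$, and so leaves stack 1 before $a$. The token $a$ lies above $y$, so it enters stack 2 before $\mu_y$. It cannot do so while $p$ is there, since $\mu_p$ precedes $\mu_a$. Hence both $a$ and $e$ leave stack 1 before $\rho_p$. At $\rho_p$ the token $e$ is not in stack 2, since it departs before $p$. So $e$ enters stack 3 between $\rho_o$ and $\rho_p$.

Let $\ell$ be a link departing at $\mathrm C$, and consider its position at $\rho_o$. It is not in stack 2, since it departs before $o$. If it were in stack 3 it would be covered by $e$, which departs after it. So it is in stack 1, and $\mathrm C$ is active.

Suppose instead that $a$ enters stack 2 first. By \eqref{lifo}, $b$ leaves stack 2 before $a$. In the mirror, with names exchanged, this says that $b$ enters stack 2 before $a$. The case already treated then shows that $\mathrm O$ is active.

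The port $\mathrm C$ is favoured by the schedule with halves
\[\rho_o\rho_y\rho_a\rho_e\lambda_e\lambda_e\rho_b\lambda_a\rho_p\mu_y\port{\mathrm C}\mu_e,\qquad
\rho_f\lambda_f\port{\mathrm O}\rho_z\lambda_f\mu_p\mu_a\mu_f\lambda_b\mu_b\mu_z\mu_o,\]
and the port $\mathrm O$ by the schedule with halves
\[\rho_o\rho_y\rho_a\lambda_a\rho_e\rho_b\rho_p\lambda_e\mu_y\port{\mathrm C}\lambda_e\mu_e,\qquad
\rho_f\port{\mathrm O}\rho_z\mu_p\lambda_b\mu_a\lambda_f\lambda_f\mu_f\mu_b\mu_z\mu_o.\]
The remaining claims can be read from Table~\ref{table:bridge}.
\end{proof}

\begin{table}[ht]
\[\begin{array}{|c|c|c|c|}
\hline
\text{favoured port}&\text{at C}&\text{between the halves}&\text{at O}\\
\hline
\mathrm C&(\e,\ obap,\ e)&(\e,\ obap,\ \e)&(\e,\ obapf,\ \e)\\
\mathrm O&(\e,\ oabpe,\ \e)&(\e,\ oabp,\ \e)&(f,\ oabp,\ \e)\\
\hline
\end{array}\]
\caption{Contents of stacks $1,2,3$ in Lemma~\ref{lem:bridge}.}\label{table:bridge}
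\end{table}

\begin{defn}[Layout]\label{defn:layout}
A \emph{layout} is a complete timetable formed by concatenating the segments of clause gadgets and bridges, on disjoint sets of tokens and with their ports filled by links, so that
\begin{enumerate}
\item a departing link is always the most recent of the links present;
\item a second half always belongs to the most recent of the pending bridges;
\item every link has at least one end at a port of a bridge.
\end{enumerate}
A \emph{selection} is a choice of one port from each gadget such that no link joins two chosen ports.
\end{defn}

\begin{prop}\label{prop:layout}
A layout is feasible if and only if it has a selection.
\end{prop}
\begin{proof}
Given a schedule, use Lemmas~\ref{lem:clause} and~\ref{lem:bridge} to choose an active port in each gadget. This is a selection.

Conversely, given a selection, let each gadget follow the schedule from these lemmas that favours its chosen port. Assign a \emph{home} stack to each link, with opening port $P$ and closing port $Q$, as follows. If $P$ is chosen the home is stack 3, and if $Q$ is chosen it is stack 1. If neither is chosen, the home is stack 3 when $P$ belongs to a bridge; otherwise $Q$ belongs to a bridge, and the home is stack 1. In every case the gadget schedules leave the home empty at both $P$ and $Q$.

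We perform the segments in order, maintaining the following between segments. Stacks 1 and 3 hold exactly the links present, each in its home and in order of arrival. Stack 2 holds exactly the tokens of the pending bridges, with more recent bridges higher up.

Consider the next segment. If it is a second half, the tokens of its bridge are at the top of stack 2 by Definition~\ref{defn:layout}(2). An arriving link is moved at once to its home, where it covers no token of the gadget. A departing link is the most recent link and there is no token of the gadget in its home, so it is on top and can be moved out at once. Thus the links never obstruct the schedule of the gadget, and the stated conditions hold again at the end of the segment.
\end{proof}

\section{Obtaining the reduction}\label{sec:reduction}

A \emph{planar monotone formula} is a conjunction of clauses, each having at most three literals which are all positive or all negative, together with a drawing of the following kind. The variables are disjoint rectangles on a horizontal line, the positive clauses are rectangles above the line, and the negative clauses are rectangles below it. Each clause is joined to its variables by vertical segments, without crossings. De Berg and Khosravi \cite{dBK} proved that deciding whether such a formula is satisfiable is NP-complete.

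We may assume that every variable occurs with both signs, by repeatedly deleting any other variable along with its clauses. By doubling vertical segments, we may also assume that each clause has exactly three occurrences of variables, not necessarily distinct. List the negative occurrences from left to right. The occurrences of each variable are consecutive in this list, and the clauses are \emph{noncrossing}: no four occurrences, read from left to right, belong alternately to two different clauses. The same holds for the positive occurrences, with the variables in the same order.

\begin{prop}\label{prop:sat}
Given a planar monotone formula, we can construct in polynomial time a layout which has a selection if and only if the formula is satisfiable.
\end{prop}
\begin{proof}
We write the layout one segment at a time. At each step, picture the pending bridges and the links present as a row of \emph{strands} with a cursor. The bridges lie to the left of the cursor and the links to the right, and on each side more recent strands are nearer to the cursor. The following operations respect conditions (1) and (2) of Definition~\ref{defn:layout}.
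\begin{enumerate}
\item[(a)] Appending $K$ inserts three strands just to the right of the cursor.
\item[(b)] Appending $K^*$ deletes the three strands just to the right of the cursor.
\item[(c)] Appending the first half of a new bridge replaces one or two strands just to the right of the cursor by one strand just to its left.
\item[(d)] Appending the second half of the most recent pending bridge replaces the strand just to the left of the cursor by one or two strands just to its right.
\end{enumerate}
With one link, (c) and (d) move the cursor past a strand. With two links they merge two adjacent strands or split a strand in two. So we can insert, delete, merge and split anywhere in the row. Each strand will be labelled by a variable, and (c) and (d) will preserve labels. We proceed in three stages.

First take the negative clauses in order of their leftmost occurrences. For each, use (a) to insert strands for its three occurrences, keeping the row in the order of the list of negative occurrences. These three strands are adjacent when they are inserted, because an earlier clause with an occurrence between them would cross the present one.

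Next, for each variable in turn, merge its strands into one. Move the cursor across this strand from left to right, and call the bridge so created the \emph{central bridge} of the variable. Then split the strand until there is one for each positive occurrence. At the end of this stage the row is the list of positive occurrences.

Finally take the positive clauses in reverse order of their leftmost occurrences, and use (b) to delete the strands of each. As in the first stage, these strands are adjacent.

The row is now empty, so the timetable is complete. Every strand passes through a central bridge, so no link goes directly from $K$ to $K^*$, and we have a layout. If the formula has $m$ clauses then the layout has $O(m^2)$ segments, each of bounded length.

Suppose the layout has a selection. Declare a variable true if the closing port of its central bridge is chosen, and false if the opening port is chosen. Consider a negative clause, and follow the strand forwards from its chosen port. The first link ends at the closing port of a bridge. That port is not chosen, so the opening port of the same bridge is. Repeating the argument along the strand, we reach a central bridge whose opening port is chosen. So the clause contains a false variable. In the same way, following the strand backwards from the chosen port of a positive clause leads to a true variable. Hence the formula is satisfied.

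Conversely, take a satisfying assignment. Choose the closing port of every bridge labelled by a true variable, and the opening port of every bridge labelled by a false one. In each clause gadget choose a port corresponding to a true literal. A link between two bridges has exactly one chosen end. A link from a chosen port of $K$ is labelled by a false variable, so its closing port is not chosen. A link to a chosen port of $K^*$ is labelled by a true variable, so its opening port is not chosen. Thus we have a selection.
\end{proof}

\begin{thm}\label{thm:main}
For every fixed $k\geq 3$, it is NP-complete to decide whether a given permutation can be sorted by $k$ stacks in series. The same is true of deciding whether it can be generated.
\end{thm}
\begin{proof}
A run on $n$ tokens has $(k+1)n$ moves, so both problems are in NP. Given a planar monotone formula, let $T$ be the layout from Proposition~\ref{prop:sat}. By Proposition~\ref{prop:layout}, $T$ is feasible if and only if the formula is satisfiable. Regard $T$ as a timetable for $k$ stacks in which all ranges happen to lie in $[1,3]$. By Proposition~\ref{prop:timetable}, it is feasible if and only if $k$ stacks sort $\pi(T)$, or equivalently generate $\pi(T)^{-1}$.
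\end{proof}

\subsection{A related machine with two infinite stacks}

We now allow stacks of finite depth, as in \cite{ELR}. For a fixed series of stacks of which at most one is infinite, recognition is polynomial by a standard argument. Given $\pi$, form a pushdown automaton whose stack is the infinite stack, and whose state records the contents of the finite stacks and the numbers of tokens that have arrived and departed. It has polynomial size, and $\pi$ is sortable exactly when its language is nonempty. This can be tested in polynomial time by converting to a grammar \cite{HU}.

The schedules above may make all three stacks deep. To manage with two deep stacks, we store the state of each link in the order of two tokens in a fourth stack.

\begin{defn}[Relay]
A \emph{relay} from a link $\ell$ to a link $\ell'$ consists of two halves,
\[\rho_a\mu_\ell\rho_b\qquad\text{and}\qquad
\mu_a\rho_o\rho_w\rho_g\rho_h\rho_x\rho_{\ell'}\mu_g\mu_h\mu_b\mu_w\mu_x\mu_o,\]
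in a timetable for five stacks. Here $a$ has range $[3,4]$, $b,w$ have range $[4,5]$, $x$ has range $[1,4]$, $o,g$ have range $[2,2]$, and $h$ has range $[3,3]$. Links still have range $[1,3]$.
\end{defn}

\begin{lem}\label{lem:relay}
If $\ell$ is in stack $3$ at the start of a relay, then $\ell'$ is in stack $3$ at its end. If $\ell$ starts on top of stack $s\in\{1,3\}$, then the relay can be performed so that $\ell'$ ends in stack $s$, and between the halves the relay occupies only stack $4$.
\end{lem}
\begin{proof}
Suppose $\ell$ starts in stack 3. Then $a$ covers $\ell$, so it moves to stack 4 before $\mu_\ell$. Hence $b$ covers $a$, and moves to stack 5 before $\mu_a$. Since $w$ departs after $b$, it stays in stack 4 until $\mu_b$. Since $x$ departs after $w$, it cannot enter stack 4 before $\mu_b$. If $x$ left stack 1 before $\rho_{\ell'}$, it would have to leave stack 2 before $\mu_g$ and stack 3 before $\mu_h$, which is therefore impossible. So $\ell'$ arrives on top of $x$. It then enters stack 2 above $o$, and reaches stack 3 before $\mu_o$.

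For the second claim, use
\begin{align*}
s=1:&\quad \rho_a\lambda_\ell^2\mu_\ell\rho_b\lambda_a,
&&\mu_a\rho_o\rho_w\lambda_w\lambda_b\rho_g\rho_h\rho_x\lambda_x^3\rho_{\ell'}\mu_g\mu_h\mu_b\mu_w\mu_x\mu_o;\\
s=3:&\quad \rho_a\lambda_a\mu_\ell\rho_b,
&&\lambda_b\mu_a\rho_o\rho_w\rho_g\rho_h\rho_x\rho_{\ell'}\mu_g\mu_h\mu_b\lambda_w\mu_w\lambda_{\ell'}^2\lambda_x^3\mu_x\mu_o.
\end{align*}
Between the halves the relay leaves $ba$ and $ab$, respectively, in stack 4.
\end{proof}

\begin{thm}\label{thm:two}
For every sufficiently large fixed $d$, it is NP-complete to decide whether a given permutation can be sorted, or generated, by five stacks in series of depths $d,\infty,d,\infty,d$.
\end{thm}
\begin{proof}
Membership in NP is as before. Start with the layout of Proposition~\ref{prop:sat}. Each segment contains at most three link letters, which are all arrivals or all departures. Reverse the order of these letters within each segment. In a bridge every link stays at the same port, and in a clause gadget the first and third ports exchange their links. So the existence of a selection is unaffected.

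Now replace each link by two links, $\ell$ keeping its arrival and $\ell'$ its departure, and join them by a relay. Immediately after each segment with opening ports, insert the first halves of the corresponding relays, in the original order of arrival. Immediately before each segment with closing ports, insert the second halves, in the original order of departure. Call the resulting timetable $T$. The relays are nested in the same way as the original links. Because of the reversals, the new links satisfy Definition~\ref{defn:layout}(1), and at most three of them are present at any time.

In a schedule of $T$, every clause gadget and bridge has an active port. By Lemma~\ref{lem:relay}, if the port at which $\ell$ arrives is active then the port at which $\ell'$ departs is not. So there is a selection.

Conversely, given a selection, assign homes as in Proposition~\ref{prop:layout}, giving $\ell$ and $\ell'$ the home of the link they replace. Perform the gadgets as in that proof and the relays as in Lemma~\ref{lem:relay}. Between segments and relay halves, stacks 1, 2 and 3 are as described in that proof, stack 4 holds the pending relays in order, and stack 5 is empty. This gives a schedule of $T$ in which stacks 1, 3 and 5 hold only links and tokens of the gadget or relay being performed. Their heights are therefore bounded by an absolute constant $h$.

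Let $d\geq h+c$, with $c$ as in Proposition~\ref{prop:timetable} for $k=5$. If the formula is satisfiable, then stacks of depths $d,\infty,d,\infty,d$ sort $\pi(T)$. If it is not, then even five infinite stacks cannot sort $\pi(T)$.
\end{proof}

We finish with a consequence for enumeration. A run on $k$ stacks is encoded by a word over $k+1$ letters, one for each kind of move. The count in \cite{ELR} rests on a context-free language of such words containing exactly one for each permutation generated. Recall that UP is the class of problems accepted by a nondeterministic polynomial time machine having at most one accepting computation on each input.

\begin{cor}\label{cor:UP}
Consider any machine in Theorem~\ref{thm:main} or Theorem~\ref{thm:two}. Unless $\mathrm{NP}=\mathrm{UP}$, no language of its runs that contains exactly one word for each generated permutation is decidable in polynomial time. In particular, no such language is context-free.
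\end{cor}
\begin{proof}
Suppose there is such a language decidable in polynomial time. Given $\pi$ of length $n$, guess a word of length $(k+1)n$, and accept if it lies in the language and generates $\pi$. This places an NP-complete problem in UP, which is closed under polynomial time many-one reductions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dBK} M. de Berg and A. Khosravi, \emph{Optimal binary space partitions for segments in the plane}, Internat. J. Comput. Geom. Appl. \textbf{22} (2012), 187--205.

\bibitem{Bona} M. B\'ona, \emph{A survey of stack-sorting disciplines}, Electron. J. Combin. \textbf{9}(2) (2003), A1.

\bibitem{Elder} M. Elder, \emph{Permutations generated by a stack of depth 2 and an infinite stack in series}, Electron. J. Combin. \textbf{13} (2006), R68.

\bibitem{EG} M. Elder and Y. K. Goh, \emph{Permutations sorted by a finite and an infinite stack in series}, arXiv:1711.06040.

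\bibitem{ELR} M. Elder, G. Lee and A. Rechnitzer, \emph{Permutations generated by a depth 2 and infinite stack in series are algebraic}, arXiv:1407.4248.

\bibitem{EI} S. Even and A. Itai, \emph{Queues, stacks and graphs}, in Theory of Machines and Computations, Academic Press, 1971, 71--86.

\bibitem{HU} J. E. Hopcroft and J. D. Ullman, \emph{Introduction to Automata Theory, Languages, and Computation}, Addison-Wesley, 1979.

\bibitem{JV} V. Jel\'inek and P. Valtr, \emph{Splittings and Ramsey properties of permutation classes}, arXiv:1307.0027.

\bibitem{Knuth1} D. E. Knuth, \emph{The Art of Computer Programming, Volume 1: Fundamental Algorithms}, Addison-Wesley, 1968.

\bibitem{Knuth3} D. E. Knuth, \emph{The Art of Computer Programming, Volume 3: Sorting and Searching}, Addison-Wesley, 1973.

\bibitem{KL} F. G. K\"onig and M. E. L\"ubbecke, \emph{Sorting with complete networks of stacks}, in ISAAC 2008, Lecture Notes in Comput. Sci. 5369, Springer, 2008, 895--906.

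\bibitem{Murphy} M. M. Murphy, \emph{Restricted permutations, antichains, atomic classes and stack sorting}, PhD thesis, University of St Andrews, 2002.

\bibitem{PRpush} A. Pierrot and D. Rossin, \emph{2-stack pushall sortable permutations}, arXiv:1303.4376.

\bibitem{PR} A. Pierrot and D. Rossin, \emph{2-stack sorting is polynomial}, Theory Comput. Syst. \textbf{60} (2017), 552--579; arXiv:1304.2860.

\bibitem{Tarjan} R. Tarjan, \emph{Sorting using networks of queues and stacks}, J. ACM \textbf{19} (1972), 341--346.

\bibitem{Treleaven} K. B. Treleaven, \emph{Sorting by pile shuffles on queue-like and stack-like piles can be hard}, arXiv:2506.05518.

\bibitem{Unger} W. Unger, \emph{On the $k$-colouring of circle-graphs}, in STACS 88, Lecture Notes in Comput. Sci. 294, Springer, 1988, 61--72.

\bibitem{Vatter} V. Vatter, \emph{An assortment of problems in permutation patterns: unimodality, equivalence, derangements, and sorting}, Discrete Math. Theor. Comput. Sci. \textbf{28}(1) (2026); arXiv:2602.16355.

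\end{thebibliography}

\end{document}
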